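# A short proof of the dimers-to-webs theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser, Lam and Le attach to a weighted planar bipartite network $N$ an $\mathrm{SL}_r$-invariant $\mathrm{Web}_r(N;\lambda)$, a sum of webs over the $r$-fold dimer covers of $N$. Their main theorem says that it depends only on the boundary measurements of $N$. The difficulty is to control the signs of the terms in the evaluation of a web. We do this by sweeping a line across the web and multiplying the labels it meets in a Clifford algebra. The proof is self-contained and covers all ranks and all taggings. We also derive their immanant isomorphism, and its equivariance under the symmetric group, from a single determinant.

## 1. Introduction

The main theorem of Fraser, Lam and Le [FLL, Theorem 4.4] says that the map $N\mapsto \mathrm{Web}_r(N;\lambda)$ factors through Postnikov's boundary measurement map [P]. It extends Lam's results for $r=2,3$ [L].

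The theorem rests on a statement about signs [FLL, Lemma 5.4]. A web evaluated on a basis tensor is a sum of terms $\pm1$. One must show that, up to one global sign, every term equals the sign of its boundary word.

### Earlier proofs

The proof in [FLL] takes several pages. It decomposes each term into paths and compares them with a maximally crossing reference flow. It then splits the sign into several inversion counts, and controls one of these by showing that a "nesting number" keeps its parity when crossings are resolved. It is written out for webs without source tags, and the modifications for the general case are left to the reader.

Later work treats related sign statements by dimer methods.

- Douglas, Kenyon and Shi [DKS] prove that the signs agree for webs without boundary. They use the connectivity of dimer covers under face moves, and treat odd and even rank separately.
- Kenyon and Shi [KS] deduce a version with boundary for $r=3$.
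- Kenyon and Ovenhouse [KO] prove a general determinant formula for graphs without boundary. They use Kasteleyn signs, a formula for their product around a loop, and connectivity under loop moves.

Without boundary, the phenomenon is older. Ellingham and Goddyn [EG] proved that all $r$-edge-colourings of an $r$-regular planar multigraph have the same sign, and Norine and Thomas [NT] extended this to Pfaffian graphs. State sums for quantum webs are developed in [GPPSS] and [RT].

These works suggest another route to the theorem: apply Kasteleyn's theorem with boundary to each colour. That route needs Kasteleyn's theorem itself, which Speyer [S] proves by deforming the graph through non-planar drawings. It then needs a comparison of the signs of $r$ matchings with the signs at the vertices and tags of a web.

### What is new

The theorems are those of [FLL]. Our contribution is the proof.

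Section 3 proves the main theorem, including the sign lemma, for every $r$, $\lambda$, network and tagging. The sign lemma follows from one local identity, equation (7), which telescopes. We need no path decomposition, no Kasteleyn signs, no moves between configurations, and no count of what lies inside a cycle. Source tags and the parity of $r$ need no separate treatment. The only topological input is that a plane graph can be drawn with polygonal edges.

Section 4 proves the accompanying results on immanants [FLL, Proposition 4.6, Theorems 4.8 and 8.1]. One determinant and the first fundamental theorem of invariant theory replace the dimension count and the Specht module argument of [FLL].

Several ingredients are borrowed. Slicing a diagram by horizontal lines is standard in quantum topology. Writing a boundary word as a product of local relations is the idea of van Kampen diagrams. For $r=3$, the use of quaternions to control signs is familiar from Kauffman's cross-product form of the four colour theorem [K]. The determinant in Section 4 is the classical pairing behind skew Howe duality [H], which was connected to webs in [CKM]. To our knowledge, the argument of Section 3 has not appeared before.

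## 2. Definitions and statement

We follow [FLL], and write $[r]=\{1,\dots,r\}$.

### Networks

A *network* $N$ is a finite bipartite graph embedded in a disk, with nonzero complex edge weights. Its boundary vertices $1,\dots,n$ are black, appear in counterclockwise order, and have degree at most one. Its *excedance* $k$ is the number of interior white vertices minus the number of interior black vertices.

A *dimer configuration* $\pi$ is a set of edges covering each interior vertex exactly once. Its weight $\mathrm{wt}(\pi)$ is the product of its edge weights. The set $\partial\pi$ of boundary vertices that it covers has size $k$. The *boundary measurements* of $N$ are
$$\Delta_I(N)=\sum_{\partial\pi=I}\mathrm{wt}(\pi),\qquad I\subseteq[n].$$
They vanish unless $|I|=k$.

An *$r$-weblike subgraph* $W$ assigns a multiplicity $m(e)\in\{0,\dots,r\}$ to each edge, with sum $r$ at each interior vertex. Edges of multiplicity $0$ are erased. The weight of $W$ is $\mathrm{wt}(W)=\prod_e \mathrm{wt}(e)^{m(e)}$. Its *degree* is the list of its multiplicities at the $n$ boundary vertices.

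The *superposition* of dimer configurations $\pi_1,\dots,\pi_r$ is the $r$-weblike subgraph with $m(e)=\#\{i:e\in\pi_i\}$.

### Invariants

Fix $\lambda=(\lambda_1,\dots,\lambda_n)$ with $0\le\lambda_j\le r$ and $\sum_j\lambda_j=kr$. Let $U=\mathbb C^r$, with basis $E_1,\dots,E_r$, and put
$$\mathcal W_\lambda=\mathrm{Hom}_{\mathrm{SL}(U)}\big(\Lambda^{\lambda_1}U\otimes\cdots\otimes\Lambda^{\lambda_n}U,\ \mathbb C\big).$$

For $A\subseteq[r]$, let $E_A$ be the wedge product of the $E_i$, $i\in A$, in increasing order. We identify $\Lambda^rU$ with $\mathbb C$ by $E_{[r]}=1$. For disjoint sets $A_1,\dots,A_s$ with union $A$, define a sign by
$$E_{A_1}\wedge\cdots\wedge E_{A_s}=\epsilon(A_1,\dots,A_s)\,E_A .$$

The letter $S$ always denotes a list $(S_1,\dots,S_n)$ of subsets of $[r]$ with $|S_j|=\lambda_j$. The tensors $E_S=E_{S_1}\otimes\cdots\otimes E_{S_n}$ form a basis of the tensor product above. Write out $S_1,\dots,S_n$ in turn, each in increasing order, and let $\mathrm{sgn}(S)$ be $-1$ raised to the number of inversions of the resulting word. Also put
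$$I_i=\{j\in[n]: i\in S_j\},\qquad i\in[r].$$

Let $a(S;W)$ be the number of tuples $(\pi_1,\dots,\pi_r)$ of dimer configurations with superposition $W$ and $\partial\pi_i=I_i$ for all $i$. In [FLL] such a tuple is recorded as the "consistent labeling" $e\mapsto\{i:e\in\pi_i\}$.

### Tagged webs

A *tagged web* $\hat W$ is an acyclic directed graph embedded in the disk. We call its edges *arcs* and its interior vertices *nodes*. Each arc has a *rank* $a\in\{0,\dots,r\}$ and stands for $\Lambda^aU$. The arc at boundary vertex $j$ points inward and has rank $\lambda_j$; it may be absent if $\lambda_j=0$.

Each node carries an $\mathrm{SL}(U)$-equivariant map.

- A *wedge* has $s\ge0$ incoming arcs and one outgoing arc. It carries the exterior product $\Lambda^{a_1}U\otimes\cdots\otimes\Lambda^{a_s}U\to\Lambda^{a_1+\cdots+a_s}U$.
- A *pair tag* has just two arcs, both incoming. It carries the exterior product $\Lambda^aU\otimes\Lambda^{r-a}U\to\mathbb C$.
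- A *shuffle* and a *source tag* are, respectively, these two nodes with all arrows reversed. They carry the transposed maps
$$E_A\mapsto\sum\epsilon(A_1,\dots,A_s)\,E_{A_1}\otimes\cdots\otimes E_{A_s}.$$
The sum is over ordered partitions of $A$ into sets of the prescribed sizes. For a source tag, $A=[r]$ and $s=2$.

Composing these maps gives an element of $\mathcal W_\lambda$, also written $\hat W$.

In [FLL] the order of the tensor factors at a node is read from the picture. We allow any fixed order. Their transposed maps also carry a constant sign depending only on the ranks. We omit it, since it only changes the sign $\delta$ in Theorem 1.

A *tagging* of $W$ is a tagged web obtained by placing tags on the edges of $W$ and directing the resulting arcs, so that white vertices become wedges and interior black vertices become shuffles. An arc within the edge $e$ has rank $m(e)$ if it runs in the black-to-white direction, and rank $r-m(e)$ otherwise. Taggings always exist: choose suitable directions near each vertex, and reconcile the two ends of each edge with one or two tags.

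**Theorem 1** ([FLL, Lemma 5.4, Proposition 5.5, Theorem 4.4]). *Let $N$ be a network of excedance $k$.*

**(a)** *Let $W$ be an $r$-weblike subgraph of degree $\lambda$, and let $\hat W$ be a tagging of $W$. There is a sign $\delta$ such that $\mathbf W:=\delta\hat W\in\mathcal W_\lambda$ satisfies*
$$\mathbf W(E_S)=\mathrm{sgn}(S)\,a(S;W)\qquad\text{for all }S.$$
*In particular, $\mathbf W$ does not depend on the tagging.*

**(b)** *Define $\mathrm{Web}_r(N;\lambda)=\sum_W\mathrm{wt}(W)\,\mathbf W$, summed over the $r$-weblike subgraphs of degree $\lambda$. Then*
$$\mathrm{Web}_r(N;\lambda)(E_S)=\mathrm{sgn}(S)\,\Delta_{I_1}(N)\cdots\Delta_{I_r}(N)\qquad\text{for all }S.$$
*Hence networks with the same boundary measurements have the same invariant $\mathrm{Web}_r(N;\lambda)$.*

## 3. Proof of Theorem 1

### Step 1. The terms

A *state* $\sigma$ of $\hat W$ assigns to each arc $\alpha$ a set $\sigma(\alpha)\subseteq[r]$ whose size is the rank of $\alpha$. We require that at each node $v$,
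$$A_1\sqcup\cdots\sqcup A_s=A .$$
Here $A_1,\dots,A_s$ are the sets on the $s$ tensor factors at $v$. The set $A$ is the one on the remaining arc, or $[r]$ if $v$ is a tag. Put $\epsilon_v(\sigma)=\epsilon(A_1,\dots,A_s)$, and let $\partial\sigma$ be the list of sets at the boundary.

The signs $\epsilon_v$ are exactly the nonzero matrix entries of the map at $v$. So matrix multiplication gives
$$\hat W(E_S)=\sum_{\partial\sigma=S}\ \prod_v\epsilon_v(\sigma).\tag{1}$$

Given a state, replace the set on each white-to-black arc by its complement. The conditions at the tags then say that all arcs within an edge $e$ of $W$ carry the same set $\ell(e)$, of size $m(e)$. The conditions at the other nodes say that the sets $\ell(e)$ around each interior vertex partition $[r]$. Equivalently, each $\pi_i=\{e:i\in\ell(e)\}$ is a dimer configuration. The boundary sets are unchanged, since boundary arcs run from black to white.

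Thus (1) has exactly $a(S;W)$ terms. Moreover, if $S$ is the boundary of a state, then $|I_i|=|\partial\pi_i|=k$ for every $i$.

### Step 2. The signs

Part (a) now follows from this lemma.

**Lemma.** *The sign $\mathrm{sgn}(\partial\sigma)\prod_v\epsilon_v(\sigma)$ is the same for all states $\sigma$ of $\hat W$.*

We compute with Clifford generators $\gamma_1,\dots,\gamma_r$, which satisfy
$$\gamma_i^2=1,\qquad \gamma_i\gamma_j=-\gamma_j\gamma_i\quad(i\ne j).$$
Concretely, one can take the operators $\gamma_iE_A=(-1)^{\#\{a\in A:\,a<i\}}E_{A\triangle\{i\}}$ on the exterior algebra of $U$.

Let $\gamma_A$ be the product of the $\gamma_i$, $i\in A$, in increasing order, and let $\Gamma=\gamma_{[r]}$. Exchanging two adjacent letters of a word in the $\gamma_i$ costs a sign exactly when the letters differ. Therefore
$$\gamma_{A_1}\cdots\gamma_{A_s}=\epsilon(A_1,\dots,A_s)\,\gamma_A\qquad\text{if }A_1\sqcup\cdots\sqcup A_s=A,\tag{2}$$
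$$\gamma_{S_1}\cdots\gamma_{S_n}=\mathrm{sgn}(S)\,\gamma_1^{|I_1|}\cdots\gamma_r^{|I_r|},\tag{3}$$
$$\gamma_A^2=(-1)^{\binom{|A|}2},\qquad \gamma_A\gamma_B=(-1)^{|A||B|-|A\cap B|}\,\gamma_B\gamma_A.\tag{4}$$

*Proof of the Lemma.* Draw $\hat W$ in the upper half-plane with polygonal arcs, and with the boundary vertices $1,\dots,n$ from left to right on the horizontal axis. Regard each bend as a wedge with $s=1$. Such a node has $\epsilon_v=1$, so this changes neither the states nor their signs. Every arc is now a straight segment. After a small perturbation, the nodes have distinct heights.

For functions $F,F'$ of the state, write $F\doteq F'$ if $F=\pm F'$ with a sign that **does not depend on the state**. Such relations can be multiplied.

For each arc $\alpha$, let $g_\alpha$ be the function $\sigma\mapsto\gamma_{\sigma(\alpha)}$. The size of $\sigma(\alpha)$ does not depend on $\sigma$, so (4) gives
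$$g_\alpha^2\doteq1,\qquad g_\alpha\Gamma\doteq\Gamma g_\alpha.\tag{5}$$
The sets on two arcs at a common node are either always disjoint or always nested. So the size of their intersection does not depend on $\sigma$ either, and (4) gives
$$g_\alpha g_\beta\doteq g_\beta g_\alpha\qquad\text{if $\alpha$ and $\beta$ share a node.}\tag{6}$$

*One node.* Fix a node $v$. Let $p$ be the product of the $g_\alpha$ over the arcs meeting $v$ from below, and let $q$ be the product over those meeting it from above. Both are taken from left to right, and an empty product is $1$.

By (6) we may reorder the factors of $pq$. Then (2) and (5) give
$$pq\doteq\gamma_{A_1}\cdots\gamma_{A_s}\gamma_A\doteq\epsilon_v$$
at a wedge or shuffle, and $pq\doteq\gamma_{A_1}\gamma_{A_2}=\epsilon_v\Gamma$ at a tag. Also $q^2\doteq1$, by (5) and (6). Multiplying on the right by $q$ gives
$$p\doteq\epsilon_v\,\Gamma^{\tau(v)}\,q,\tag{7}$$
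where $\tau(v)=1$ if $v$ is a tag and $\tau(v)=0$ otherwise.

*The sweep.* For a height $t>0$ at which there is no node, let $P_t$ be the product of the $g_\alpha$ over the arcs crossing the horizontal line at height $t$, from left to right.

Arcs do not cross one another, so $P_t$ changes only when the line rises past a node $v$. It then changes from $LpR$ to $LqR$, where $L$ and $R$ are the products over the arcs passing to the left and right of $v$. By (7) and (5),
$$LpR\doteq\epsilon_v\,\Gamma^{\tau(v)}\,LqR .$$

Just above the axis, $P_t=\mathrm{sgn}(\partial\sigma)\,\gamma_1^k\cdots\gamma_r^k$, by (3) and Step 1. Above the whole web, $P_t=1$. Passing all the nodes in turn, we obtain
$$\mathrm{sgn}(\partial\sigma)\,\gamma_1^k\cdots\gamma_r^k\ \doteq\ \Big(\prod_v\epsilon_v(\sigma)\Big)\,\Gamma^{T},$$
where $T$ is the number of tags. The elements $\gamma_1^k\cdots\gamma_r^k$ and $\Gamma^T$ are invertible and do not depend on $\sigma$. The Lemma follows. $\square$

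Let $\delta$ be the common sign in the Lemma. Each of the $a(S;W)$ terms of (1) equals $\delta\,\mathrm{sgn}(S)$. This proves (a).

### Step 3. The sum

Expand $\Delta_{I_1}(N)\cdots\Delta_{I_r}(N)$ as a sum over tuples $(\pi_1,\dots,\pi_r)$ with $\partial\pi_i=I_i$. The superposition $W$ of such a tuple has degree $\lambda$ and weight $\prod_i\mathrm{wt}(\pi_i)$. Grouping the tuples by $W$, as in [FLL], gives
$$\Delta_{I_1}(N)\cdots\Delta_{I_r}(N)=\sum_W\mathrm{wt}(W)\,a(S;W).$$
By (a), the right side is $\mathrm{sgn}(S)\,\mathrm{Web}_r(N;\lambda)(E_S)$. Since the $E_S$ form a basis, this proves (b). $\blacksquare$

**Example.** Take $r=2$ and the web $\det(u_1,u_4)\det(u_2,u_3)$, which consists of two nested arches. A state has boundary word $abcd$ with $a\ne d$ and $b\ne c$. The sweep passes the inner arch and then the outer one:
$$\mathrm{sgn}(abcd)=\gamma_a(\gamma_b\gamma_c)\gamma_d=\epsilon(b,c)\,\gamma_a\Gamma\gamma_d=-\epsilon(b,c)\,\epsilon(a,d)\,\Gamma^2=\epsilon(a,d)\,\epsilon(b,c).$$

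## 4. The immanant map

The proof of the main theorem is complete. We now derive the results of [FLL] on immanants.

Let $X$ be a $k\times n$ matrix with columns $x_1,\dots,x_n$ and maximal minors $\Delta_I(X)$. Set $\Delta_I(X)=0$ if $|I|\ne k$. The graded piece $\mathbb C[\mathrm{Gr}(k,n)]_\lambda$ of the coordinate ring of the Grassmannian is the span of the polynomials $\Delta_{I_1}(X)\cdots\Delta_{I_r}(X)$, as $S$ varies.

Put $d=kr$, and divide $[d]$ into consecutive blocks of sizes $\lambda_1,\dots,\lambda_n$. Then $\mathcal W_\lambda$ is the space of invariant multilinear forms in $u=(u_1,\dots,u_d)\in U^d$ that are alternating within each block. We use one classical result.

**First fundamental theorem** ([W, Chapter II]). *The $\mathrm{SL}(U)$-invariant multilinear forms in $kr$ vectors of $U$ are spanned by the products of $k$ determinants of size $r$ in which each vector appears once.*

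For $y=(y_1,\dots,y_d)\in(\mathbb C^k)^d$, define
$$F(u;y)=\det(u_1\otimes y_1,\dots,u_d\otimes y_d).$$
The determinant is taken in the standard basis of $U\otimes\mathbb C^k=\bigoplus_{i=1}^r E_i\otimes\mathbb C^k$, ordered summand by summand. It is invariant in $u$, because $\det(g\otimes1)=(\det g)^k$. Permuting its columns gives
$$F(hu;hy)=\mathrm{sgn}(h)\,F(u;y)\qquad(h\in\mathfrak S_d).\tag{8}$$

Let $D_X=F(\,\cdot\,;y)$, where every entry of $y$ in block $j$ equals $x_j$. By (8), $D_X\in\mathcal W_\lambda$.

**Theorem 2.** *For $\varphi\in\mathcal W_\lambda^*$, put $\mathrm{Imm}(\varphi)(X)=\varphi(D_X)$.*

**(a)** *If $\Delta_I(X)=\Delta_I(N)$ for all $I$, then $\mathrm{Web}_r(N;\lambda)=D_X$. Hence $\mathrm{Imm}(\varphi)(X)=\varphi(\mathrm{Web}_r(N;\lambda))$.*

**(b)** *The map $\mathrm{Imm}$ is an isomorphism $\mathcal W_\lambda^*\to\mathbb C[\mathrm{Gr}(k,n)]_\lambda$.*

**(c)** *If $\lambda=(1,\dots,1)$, then $\mathrm{Imm}(h\varphi)=\mathrm{sgn}(h)\,h\,\mathrm{Imm}(\varphi)$ for all $h\in\mathfrak S_n$.*

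*Proof.* (a) The determinant $D_X(E_S)$ has the columns $E_i\otimes x_j$ with $i\in S_j$, ordered first by $j$ and then by $i$. Ordering them first by $i$ and then by $j$ costs $\mathrm{sgn}(S)$. If every $|I_i|$ equals $k$, the resulting matrix is block diagonal. Otherwise some $|I_i|$ exceeds $k$, and the columns are dependent. In both cases,
$$D_X(E_S)=\mathrm{sgn}(S)\,\Delta_{I_1}(X)\cdots\Delta_{I_r}(X).\tag{9}$$
Now compare with Theorem 1(b).

(b) The evaluations at the tensors $E_S$ span $\mathcal W_\lambda^*$. So by (9), the image of $\mathrm{Imm}$ is exactly $\mathbb C[\mathrm{Gr}(k,n)]_\lambda$.

For injectivity, let $y$ consist of standard basis vectors of $\mathbb C^k$, each used $r$ times. After permuting rows and columns, $F(u;y)$ is block diagonal with $k$ blocks of size $r$. Every product in the first fundamental theorem arises in this way, up to sign. So the forms $F(\,\cdot\,;y)$ span all invariant multilinear forms.

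Let $H\subseteq\mathfrak S_d$ be the subgroup preserving each block. Antisymmetrizing over $H$ projects the invariant multilinear forms onto $\mathcal W_\lambda$. Hence $\mathcal W_\lambda$ is spanned by the forms
$$\bar F_y(u)=\frac1{|H|}\sum_{h\in H}\mathrm{sgn}(h)\,F(hu;y)=\frac1{|H|}\sum_{h\in H}F(u;hy),$$
where the second equality follows from (8).

Suppose that $\mathrm{Imm}(\varphi)=0$. The multilinear form $y\mapsto\varphi(\bar F_y)$ is symmetric within each block. It vanishes when $y$ is constant on each block, since $\bar F_y$ is then some $D_X$. By polarization in each block, it vanishes identically. Thus $\varphi=0$.

(c) Here (8) says that $h^{-1}D_X=\mathrm{sgn}(h)\,D_{h^{-1}X}$. Apply $\varphi$ to both sides. $\blacksquare$

It remains to match this map with the one in [FLL]. Their definition takes as background that the boundary measurements of a network are the maximal minors of some matrix $X$ (see [S]). They fix a graph representing the top cell, meaning one whose edge weightings give a Zariski dense subset of $\mathrm{Gr}(k,n)$. They then define $\mathrm{Imm}(\varphi)$ by prescribing the values $\varphi(\mathrm{Web}_r(N;\lambda))$ for the networks $N$ on that graph.

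By Theorem 2(a), our $\mathrm{Imm}(\varphi)$ takes these values, whichever graph is chosen. By density, no other element of $\mathbb C[\mathrm{Gr}(k,n)]_\lambda$ does. This is [FLL, Proposition 4.6]. Parts (b) and (c) are therefore [FLL, Theorems 4.8 and 8.1].
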